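\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\bD}{\mathbf D}
\newcommand{\HD}{\mathbf{HD}}
\newcommand{\Disc}{\mathsf{Disc}}
\newcommand{\Cont}{\mathsf{Cont}}
\newcommand{\sR}{\mathsf R}
\newcommand{\sA}{\mathsf A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{\bf Harmonic Dirichlet functions on planar graphs\\ of unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
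\maketitle

\begin{abstract}
Hutchcroft (\emph{Discrete Comput.\ Geom.}, 2019) showed that a circle packing of a transient, bounded degree triangulation in a domain $D$ identifies the harmonic Dirichlet functions on the triangulation with those on $D$. We give necessary and sufficient conditions for this identification, for arbitrary degrees, codegrees and conductances, in every finitely connected domain without punctures. For simple random walk on a triangulation, the conclusion of his general theorem holds if and only if the degrees are bounded on average, with respect to area, on quasihyperbolic unit balls. It holds for some choice of conductances if and only if the discs have bounded quasihyperbolic diameter. Both conditions remain sufficient in every transient domain.
\end{abstract}

\section{Introduction}

A \textbf{circle packing} of a planar graph $G=(V,E)$ assigns a closed disc $P(v)$ to each vertex, in such a way that the discs have disjoint interiors and touch exactly when their vertices are adjacent. We write $z(v)$ and $r(v)$ for the centre and radius of $P(v)$. Joining the centres of tangent discs gives a drawing of $G$, and the packing is \textbf{in} the domain $D$ if the closed faces of this drawing have union $D$. By the work of He and Schramm \cite{HS93,HS95}, every simple triangulation of the plane can be packed in exactly one of $\C$ and the unit disc $\D$, and for bounded degrees the second alternative is equivalent to transience. Benjamini and Schramm \cite{BS} used circle packing to find non-constant \textbf{harmonic Dirichlet functions}, that is, harmonic functions of finite energy, on all transient planar graphs of bounded degree.

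Hutchcroft \cite{H} described all of these functions in terms of the packing. His description comes in two forms, to which we give names. Let $\HD(G)$ and $\HD(D)$ be the spaces of harmonic Dirichlet functions on $G$ and $D$, and let $\bD_0(G)$ be the closure of the finitely supported functions in the Dirichlet space of $G$. Two functions are \textbf{asymptotically equal}, written $\phi\approx\psi$, if their difference tends to zero at infinity. When $G$ and $D$ are transient, we call a bounded linear bijection $\Disc:\HD(D)\to\HD(G)$
\begin{itemize}
\item an \textbf{asymptotic isomorphism} if $\Disc[H]\approx H\circ z$ for every bounded $H\in\HD(D)$;
\item a \textbf{Royden isomorphism} if $\Disc[H]-H\circ z\in\bD_0(G)$ for every $H\in\HD(D)$.
\end{itemize}
There is at most one isomorphism of each kind, by the maximum principle and density in the first case and by the Royden decomposition in the second. Theorem~1.1 of \cite{H} provides an asymptotic isomorphism for bounded degree triangulations packed in $\D$. Theorem~1.5 of \cite{H} provides a Royden isomorphism for transient polyhedral maps packed in any domain, provided that the degrees, codegrees, conductances and resistances are all bounded.

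In this paper we drop these hypotheses and determine when the conclusions are true. We first state the answer for simple random walk in the disc. Let $d(x)=\dist(x,\partial D)$, let $k$ be the \textbf{quasihyperbolic metric} on $D$, whose length element is $|\mathrm dx|/d(x)$, and let $B(x,s)$ be the closed $k$-ball of radius $s$ about $x$. In $\D$ this metric is within a factor of two of the hyperbolic metric. Put $V(x,s)=\{v:z(v)\in B(x,s)\}$.

\begin{theorem}\label{thm:disc}
Let $T$ be a simple triangulation with unit conductances, circle packed in $\D$.
\begin{enumerate}
\item An asymptotic isomorphism exists if and only if, for some $R\geq1$, the effective conductance between $V(x,1)$ and $V\setminus V(x,R)$ is bounded uniformly in $x$. In this case $\Disc[H]\approx H\circ z$ for every $H\in\HD(\D)$, bounded or not.
\item A Royden isomorphism exists if and only if
\begin{equation}\label{eq:average}
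\sup_{x}\sum_{v\in V(x,1)}\deg(v)\,\frac{r(v)^2}{d(z(v))^2}<\infty,
\end{equation}
and this holds if and only if $H\circ z$ has finite energy for every $H\in\HD(\D)$.
\end{enumerate}
\end{theorem}

Without the factor $\deg(v)$, the sums in \eqref{eq:average} are always bounded, since the discs do not overlap. Thus \eqref{eq:average} asks only that the degrees be bounded on average with respect to area. The characterisation for general maps and conductances is Theorem~\ref{thm:main}, and arbitrary domains are treated in Theorem~\ref{thm:general}.

\subsection{Applications and examples}

One may try to compensate for large degrees by changing the conductances. A natural candidate is given by the \textbf{geometric conductances} $c(e)=|e^\dagger|/|e|$ of Duffin \cite{Duffin} and Dubejko \cite{Dubejko}. Here $|e|$ is the length of the edge $e$, and $|e^\dagger|$ is the distance between the incentres of the two faces containing it. These turn out to work whenever anything does.

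\begin{corollary}\label{cor:weights}
For a simple triangulation circle packed in $\D$, the following are equivalent.
\begin{enumerate}
\item For some choice of conductances there is an asymptotic or a Royden isomorphism.
\item For the geometric conductances there is an isomorphism that is of both kinds.
\item The discs have bounded hyperbolic radii.
\end{enumerate}
\end{corollary}

Condition \eqref{eq:average} does allow unbounded degrees. Start with a bounded degree packing in $\D$ and choose faces $f_1,f_2,\ldots$ at mutual $k$-distance at least $3$. Inscribe discs successively in the interstice of $f_n$, each tangent to the three most recent ones, until the last three have radius at most $n^{-1/2}\dist(f_n,\partial\D)$. Then add $n$ further discs, each tangent to its predecessor and to the same two of these three. The two vertices of large degree in $f_n$ contribute $O(1)$ to \eqref{eq:average}, and all other degrees stay bounded.

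On the other hand, \emph{if a triangulation of the plane has minimum degree at least seven and unbounded degrees, then no choice of conductances gives an isomorphism of either kind.} Indeed, since $7\arcsin(4/9)>\pi$, each disc has a neighbour of at most $4/5$ its radius. Following such neighbours leads to the boundary, so that $d(z(v))\leq9r(v)$ for every $v$. In particular the triangulation can be packed in $\D$. If the hyperbolic radii were also bounded above, comparing areas would bound the degrees.

\subsection{Dirichlet spaces and the quasihyperbolic metric}

We use the following standard facts, for which see \cite{Soardi,LP,ALP} and \cite[Section 1.2]{H}. A \textbf{network} $G$ is a connected, locally finite graph with conductances $c:E\to(0,\infty)$. Let $\nabla\phi(e)$ be the increment of $\phi$ along an arbitrarily oriented edge $e$. The \textbf{energy} of a function on $G$ or on $D$ is
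\[
\cE(\phi)=\sum_{e\in E}c(e)|\nabla\phi(e)|^2,\qquad \cE(\Phi)=\int_D|\nabla\Phi|^2,
\]
and $\cE_A(\phi)$ denotes the sum restricted to $A\subseteq E$. The functions of finite energy form Hilbert spaces $\bD(G)$ and $\bD(D)$. The squared norm is the energy plus the square of the value at a root vertex $o$, or plus the integral of the square over a fixed small disc. The closures of the finitely and compactly supported functions are denoted by $\bD_0$. The \textbf{effective conductance} $\mathscr C(A\leftrightarrow Z)$ is the least energy of a function equal to $1$ on $A$ and $0$ on $Z$.

In both settings, recurrence is equivalent to $1\in\bD_0$. In the transient case we have the \textbf{Royden decomposition} $\bD=\bD_0\oplus\HD$, whose summands are orthogonal for $\cE$. The projection $\phi\mapsto\phi_{\HD}$ is bounded, and if $\phi$ takes values in a closed interval then so does $\phi_\HD$. We call $D$ \textbf{uniformly transient} if there is $\kappa>0$ such that $\cE(\Psi)\geq\kappa$ whenever $\Psi\in\bD_0(D)$ is at least $1$ on some ball $B(x,1)$.

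As in \cite{H}, we normalise by a M\"obius transformation so that $D\subsetneq\C$. The metric $k$ is proper and geodesic, and satisfies \cite{GO}
\begin{equation}\label{eq:qh}
k(x,y)\geq\log\Big(1+\frac{|x-y|}{\min\{d(x),d(y)\}}\Big).
\end{equation}
The Euclidean disc of radius $d(x)/2$ about $x$ lies in $B(x,1)$. For $y,y'\in B(x,s)$, the ratios $d(y)/d(x)$ and $k(y,y')\,d(x)/|y-y'|$ are bounded above and below in terms of $s$ alone. Hence a ball of radius $s$ contains boundedly many $s'$-separated points, and is covered by boundedly many balls of radius $s'$. Finally, Koebe's one-quarter theorem shows that every univalent $g:D\to\C$ satisfies
\begin{equation}\label{eq:koebe}
\tfrac14\dist\big(g(y),\partial g(D)\big)\leq|g'(y)|\,d(y)\leq4\dist\big(g(y),\partial g(D)\big).
\end{equation}

\subsection{Double circle packings}

Let $M$ be a \textbf{weighted polyhedral map}, meaning a simple, $3$-connected planar map with conductances, in which every vertex and face has finite degree. Its dual $M^\dagger$ has the set $F$ of faces as its vertex set, and the edge $e^\dagger$ dual to $e$ is given conductance $1/c(e)$. A \textbf{double circle packing} consists of circle packings $P$ of $M$ and $P^\dagger$ of $M^\dagger$ such that $P(v)$ meets $P^\dagger(f)$ exactly when $v$ and $f$ are incident, in which case their boundaries are orthogonal. A packing of a triangulation becomes a double packing on adding the inscribed discs of its faces.

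We draw both $M$ and $M^\dagger$ with straight edges between centres. The closed faces of each form a locally finite tiling of $D$ by convex polygons. Each polygon is circumscribed about the corresponding disc, and is covered by that disc and the discs meeting it. The edge $e$ meets the drawing of $M^\dagger$ only where it crosses $e^\dagger$, at a right angle. The quadrilaterals $Q_e$ with diagonals $e$ and $e^\dagger$ also tile $D$, and $Q_e$ has area $|e||e^\dagger|/2$.

\subsection{The characterisation}

Let $E(x,s)$ be the set of edges with an endpoint in $V(x,s)$, and put $\ell(e)=k(z(u),z(v))$ for $e=uv$. Our conditions are as follows.
\begin{itemize}
\item[(W)] The discs of $P$ and $P^\dagger$ have bounded $k$-diameter.
\item[(U)] For some $R\geq1$, $\ \sup_{x\in D}\mathscr C\big(V(x,1)\leftrightarrow V\setminus V(x,R)\big)<\infty$.
\item[(C)] $\sup_{x\in D}\sum_{e\in E(x,1)}c(e)\ell(e)^2<\infty$.
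\end{itemize}
We write (U$^\dagger$) and (C$^\dagger$) for the same conditions on $M^\dagger$, and $F(x,s)$ for the analogue of $V(x,s)$. By covering, the radius $1$ may be replaced by any other positive radius; for (U), take the maximum of the corresponding test functions. The test function $\min\{1,(2-k(x,z(\cdot)))^+\}$ shows that (C) implies (U).

Call $D$ \textbf{regular} if its complement in the Riemann sphere has finitely many components, none of which is a point. Such domains are uniformly transient \cite[Section 1.4]{H}.

\begin{theorem}[The characterisation]\label{thm:main}
Let $M$ be a weighted polyhedral map, double circle packed in a regular domain $D$.
\begin{enumerate}
\item An asymptotic isomorphism exists if and only if \textup{(W)}, \textup{(U)} and \textup{(U$^\dagger$)} hold.
\item A Royden isomorphism exists if and only if \textup{(W)}, \textup{(C)} and \textup{(U$^\dagger$)} hold.
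\end{enumerate}
In both cases $\Disc[H]\approx H\circ z$ for every $H\in\HD(D)$.
\end{theorem}

In particular, $M$ has an asymptotic isomorphism if and only if $M^\dagger$ does.

The construction of the isomorphism needs neither regularity nor planarity. Given a network $G$, call a map $z:V\to D$ \textbf{admissible} if every $V(x,s)$ is finite and there is $L\geq1$ such that $\ell(e)\leq L$ and $V(x,L)\neq\varnothing$ for all $e$ and $x$. An $(x,s,R)$-\textbf{crossing} is a path that starts in $V(x,s)$ and ends at its first vertex outside $V(x,R)$. The role of (U$^\dagger$) is taken by the following lower bound, which persists when $R$ is increased.
\begin{itemize}
\item[(L)] For every $s$ there are $R\geq s$ and $K<\infty$ such that, for every $x\in D$, any function $\phi$ that is at most $0$ on one $(x,s,R)$-crossing and at least $1$ on another has $\cE_{E(x,R)}(\phi)\geq1/K$.
\end{itemize}

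\begin{theorem}[Arbitrary domains]\label{thm:general}
Let $G$ be a network, let $D\subsetneq\C$ be a domain, and let $z:V\to D$ be admissible and satisfy \textup{(U)} and \textup{(L)}. Then $G$ is transient if and only if $D$ is. In the transient case the following hold.
\begin{enumerate}
\item For each $H\in\HD(D)$ there is $\phi\in\bD(G)$ with $\phi\approx H\circ z$. Setting $\Disc[H]=\phi_\HD$ defines a bounded linear bijection $\HD(D)\to\HD(G)$. The energies of $H$ and $\Disc[H]$ are comparable, with constants depending only on those in the hypotheses.
\item If \textup{(C)} holds then $\Disc$ is a Royden isomorphism.
\item If $D$ is uniformly transient then $\Disc[H]\approx H\circ z$ for every $H\in\HD(D)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:general}
Let $M$ be a weighted polyhedral map, double circle packed in any domain $D\subsetneq\C$. If \textup{(W)}, \textup{(C)} and \textup{(C$^\dagger$)} hold, then Theorem~\ref{thm:general} applies. In particular $M$ is transient if and only if $D$ is, and in that case there is a Royden isomorphism. For the geometric conductances, \textup{(C)} and \textup{(C$^\dagger$)} follow from \textup{(W)}.
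\end{corollary}

Under the hypotheses of \cite{H}, the Ring Lemma gives (W) and makes the conductances comparable to the geometric ones. Corollary~\ref{cor:general} therefore contains both theorems of that paper.

The necessity half of Theorem~\ref{thm:main} requires some restriction on $D$. Take a bounded degree triangulation packed in $\D\setminus\{0\}$, and make the conductances decay rapidly towards the puncture. This end is recurrent and is attached by finitely many edges, so Dirichlet functions supported in it lie in $\bD_0$ both before and after the change. Hence $\bD/\bD_0$ is unchanged and the Royden isomorphism survives, whereas (U$^\dagger$) fails. For domains that are not regular we prove sufficiency only.

\subsection{Related work}

Lam \cite{Lam} recently built on \cite{H} to study circle patterns in the Weil--Petersson class, again with bounded degrees and codegrees. For unbounded degrees, Carmesin and Georgakopoulos \cite{CG} gave criteria for the existence of non-constant harmonic Dirichlet functions. Gurel-Gurevich and Seidel \cite{GS} proved that a triangulation packed in a recurrent domain is recurrent for the geometric conductances. Corollary~\ref{cor:general} gives the converse under (W), extending the bounded degree theorem of \cite{GNS}. Gurel-Gurevich, Jerison and Nachmias \cite{GJN} proved convergence for the Dirichlet problem on finite orthodiagonal maps of small mesh, with no bound on the degrees.

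Our operators $\sR$ and $\sA$ follow the scheme of \cite{H}. We build them from nets and partitions of unity, as in the theory of rough isometries \cite{Kanai,HoS,BM}. The difficulty is that $\sA$ need no longer be bounded on $\bD(G)$, so we apply it only to functions obeying a maximum principle. Bounding the oscillation of such functions by their energy goes back to Lebesgue, and Lemmas~\ref{lem:osc} and~\ref{lem:circles} are close to the equicontinuity argument of \cite{GJN}. Condition (L) is a local form of the Loewner property \cite{HK}, and (C) and (C$^\dagger$) resemble the moment conditions of \cite{GMS}. The necessity statements are analogous to the theorem that only quasisymmetric homeomorphisms of the circle preserve $H^{1/2}$ \cite{NS}.

\section{Proof}

We write $\preceq$ for inequalities that hold up to a constant depending only on the constants in the hypotheses and on any radii that have been fixed. The oscillation of a function on the empty set is zero. On $D$, tending to infinity means leaving every compact subset of $D$.

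\subsection{Functions vanishing at infinity}

If $H$ is harmonic on $D$, the mean value property of $\nabla H$ and integration along geodesics give
\begin{equation}\label{eq:harmonic}
d(x)^2|\nabla H(x)|^2\preceq\int_{B(x,1)}|\nabla H|^2,\qquad
\big(\osc_{B(x,s)}H\big)^2\preceq\int_{B(x,s+1)}|\nabla H|^2 .
\end{equation}

\begin{lemma}\label{lem:vanish}\leavevmode
\begin{enumerate}
\item A Dirichlet function on $G$, or a continuous Dirichlet function on $D$, that tends to zero at infinity belongs to $\bD_0$.
\item Let $D$ be uniformly transient, let $\Phi\in\bD(D)$ be continuous, and put $\omega(x)=\osc_{B(x,1)}\Phi$. Then $|\Phi-\Phi_\HD|\leq\omega+C\sqrt{\cE(\Phi)}$ with $C=C(D)$. If $\omega\approx0$ then $\Phi\approx\Phi_\HD$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item 1, the function differs from its truncation to $[-\eps,\eps]$ by a compactly supported function, and the truncation tends to zero in norm as $\eps\to0$ by dominated convergence.

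For item 2, let $\Psi=\Phi-\Phi_\HD$ and $a(x)=(|\Psi(x)|-\osc_{B(x,1)}\Psi)^+$. If $a(x)>0$ then one of $\pm\Psi/a(x)$ is at least $1$ on $B(x,1)$, so $\kappa a(x)^2\leq\cE(\Psi)\leq\cE(\Phi)$. For the same reason $\kappa\limsup_{x\to\infty}a(x)^2\leq\cE(\Psi-\Psi')$ for every compactly supported $\Psi'\in\bD(D)$, so $a\approx0$. Both claims follow on applying \eqref{eq:harmonic} to $\Phi_\HD$.
\end{proof}

\subsection{Construction of the isomorphism}

Assume the hypotheses of Theorem~\ref{thm:general}. Let $N$ be a maximal $1$-separated subset of $(D,k)$, and choose $v_x\in V(x,L)$ for each $x\in N$. Dividing the functions $(2-k(x,\cdot))^+$, $x\in N$, by their sum gives a partition of unity $(\chi_x)$ on $D$, with $\chi_x$ supported in $B(x,2)$ and $\cE(\chi_x)\preceq1$.

By (U) there are $R_0$ and functions $\psi_x:V\to[0,1]$ of bounded energy, equal to $1$ on $V(x,1)$ and supported in $V(x,R_0)$. Put $\theta_x=\psi_x/\sum_{y\in N}\psi_y$. The denominator is at least $1$, so $|\nabla\theta_x|\leq2\sum_y|\nabla\psi_y|$, where $y$ ranges over $N\cap B(x,2R_0+L)$. Thus $(\theta_x)$ is a partition of unity on $V$ with $\cE(\theta_x)\preceq1$.

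Let $\Phi_x$ be the mean of $\Phi$ on the Euclidean disc of radius $d(x)/2$ about $x$, and define
\[
\sR\Phi=\sum_{x\in N}\Phi_x\theta_x,\qquad
\sA\phi=\sum_{x\in N}\phi(v_x)\chi_x,\qquad
\cO_s(\phi)=\sum_{x\in N}\big(\osc_{V(x,s)}\phi\big)^2 .
\]

\begin{lemma}\label{lem:RA}
The operator $\sR:\bD(D)\to\bD(G)$ is bounded, maps $\bD_0(D)$ into $\bD_0(G)$, and satisfies $\cE(\sR\Phi)\preceq\cE(\Phi)$. Every $\phi:V\to\R$ satisfies $\cE(\sA\phi)\preceq\cO_{L+4}(\phi)$.
\end{lemma}

\begin{proof}
Given an edge $e$, choose $y\in N$ such that $\theta_y$ is positive at an endpoint of $e$. Then
\[
\nabla\sR\Phi(e)=\sum_{x\in N}(\Phi_x-\Phi_y)\nabla\theta_x(e).
\]
Boundedly many terms are non-zero, and each of them has $k(x,y)\leq s:=2R_0+L$. The Poincar\'e inequality, applied to a chain of overlapping discs centred on a geodesic from $x$ to $y$, gives $|\Phi_x-\Phi_y|^2\preceq\int_{B(x,s+1)}|\nabla\Phi|^2$. By Cauchy--Schwarz,
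\[
\cE(\sR\Phi)\preceq\sum_{x\in N}\cE(\theta_x)\int_{B(x,s+1)}|\nabla\Phi|^2\preceq\cE(\Phi).
\]
The value $\sR\Phi(o)$ is a finite combination of means, so $\sR$ is bounded. It takes compactly supported functions to finitely supported ones, and hence $\bD_0$ into $\bD_0$. The same computation applies to $\sA$, since $v_x,v_y\in V(x,L+4)$ whenever the supports of $\chi_x$ and $\chi_y$ meet.
\end{proof}

The hypotheses do not bound $\cO_s(\phi)$ by $\cE(\phi)$ in general. The next lemma is our substitute.

\begin{lemma}\label{lem:osc}
Let $s,R,K$ be as in \textup{(L)}, and let $S\subseteq V$ be a possibly empty set inducing a subgraph with no finite component. If $\phi$ is harmonic at every vertex of $V(x,R)\setminus S$, then
\[
\osc_{V(x,s)}\phi\leq\sqrt{K\cE_{E(x,R)}(\phi)}+2\osc_{S\cap V(x,R+L)}\phi .
\]
\end{lemma}

\begin{proof}
Let $\omega$ be the oscillation on the right and let $u,v\in V(x,s)$. By the maximum principle there is a path from $u$ on which $\phi\geq\phi(u)$, ending at its first vertex outside the finite set $V(x,R)\setminus S$. If this vertex is in $V(x,R)$ then it is in $S$, and we continue the path within $S$ until it leaves $V(x,R)$. This gives a crossing on which $\phi\geq\phi(u)-\omega$. Similarly there is a crossing on which $\phi\leq\phi(v)+\omega$. If $\phi(u)-\phi(v)>2\omega$, apply (L) to an affine image of $\phi$.
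\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix an exhaustion of $V$ by finite sets $V_n\ni o$ whose complements have no finite components.

\emph{Transience.} If $D$ is recurrent then $1=\sR1\in\bD_0(G)$, so $G$ is recurrent. Suppose conversely that $G$ is recurrent, and let $\phi_n$ equal $1$ at $o$, vanish off $V_n$, and be harmonic elsewhere. Then $\cE(\phi_n)\to0$ and $\phi_n\to1$ pointwise. Lemma~\ref{lem:osc}, with $s=L+4$ and $S=V\setminus V_n$, applies to all $x\in N$ except the finitely many with $o\in V(x,R)$. Hence $\cO_{L+4}(\phi_n)\to0$. The compactly supported functions $\sA\phi_n$ therefore converge to $1$ in $\bD(D)$, and $D$ is recurrent. From now on we assume that both are transient.

\emph{The two operators.} Let $H\in\HD(D)$. Since $H_x=H(x)$, each value of $\sR H$ or of $\sA\sR H$ is a convex combination of values of $H$ at points a bounded $k$-distance away. By \eqref{eq:harmonic},
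\begin{equation}\label{eq:RH}
\sR H\approx H\circ z,\qquad \sA\sR H\approx H,\qquad \cO_s(\sR H)<\infty\ \text{ for all }s.
\end{equation}
Set $\Disc[H]=(\sR H)_\HD$. By Lemma~\ref{lem:vanish} this equals $\phi_\HD$ for every $\phi\in\bD(G)$ with $\phi\approx H\circ z$.

Now let $h\in\HD(G)$. Lemma~\ref{lem:osc} with $S=\varnothing$ gives $\cO_s(h)\preceq\cE(h)$ for each $s$. Thus $\cE(\sA h)\preceq\cE(h)$, and $\osc_{V(x,s)}h\to0$ as $x\to\infty$ for each $s$. Taking convex combinations again,
\begin{equation}\label{eq:Ah}
(\sA h)\circ z\approx h,\qquad \sR\sA h\approx h,\qquad \osc_{B(\cdot,1)}\sA h\approx0.
\end{equation}
Set $\Cont[h]=(\sA h)_\HD$. Both $\Disc$ and $\Cont$ are bounded, fix the constants, and increase energy by at most a constant factor. Moreover,
\[
\sR\Cont[h]-h=\sR\big(\Cont[h]-\sA h\big)+\big(\sR\sA h-h\big)\in\bD_0(G)
\]
by Lemmas~\ref{lem:RA} and~\ref{lem:vanish}. Hence $\Disc[\Cont[h]]=h$.

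\emph{Injectivity.} To finish item 1 it suffices to show that $\Disc[H]=0$ implies $H=0$. Suppose then that $\phi=\sR H\in\bD_0(G)$. Let $\phi_n$ be harmonic on $V_n$ and equal to $\phi$ elsewhere. It has the least energy among functions agreeing with $\phi$ off $V_n$, so $\cE(\phi_n)\to0$. By Lemma~\ref{lem:osc},
\[
\cO_{L+4}(\phi_n)\preceq\cE(\phi_n)+\sum_{x\in N}\big(\osc_{V(x,R+L)\setminus V_n}\phi\big)^2,
\]
and the sum tends to zero by \eqref{eq:RH} and dominated convergence. Thus $\cE(\sA\phi_n)\to0$. But $\sA\phi_n$ agrees with $\sA\sR H$ off a compact set, so $\sA\phi_n-H\in\bD_0(D)$ by \eqref{eq:RH} and Lemma~\ref{lem:vanish}. It follows that $\cE(H)\leq\cE(\sA\phi_n)$ for all $n$. So $H$ is constant, and $H=0$ because $\Disc$ fixes the constants.

\emph{Items 2 and 3.} For $e\in E(x,1)$, \eqref{eq:harmonic} gives $|\nabla(H\circ z)(e)|^2\preceq\ell(e)^2\int_{B(x,L+2)}|\nabla H|^2$. If (C) holds, summing over $e$ and $x\in N$ shows that $H\circ z\in\bD(G)$, and we may take $\phi=H\circ z$ in item 1. If $D$ is uniformly transient and $h=\Disc[H]$, then $H=(\sA h)_\HD\approx\sA h$ by \eqref{eq:Ah} and Lemma~\ref{lem:vanish}, and so $H\circ z\approx h$.
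\end{proof}

\subsection{Lower bounds from the dual}

We return to a double circle packing of $M$. When (W) holds, the closed faces of $M$ and $M^\dagger$ have bounded $k$-diameter, and we let $L\geq1$ be a bound. Then $z$ is admissible with this $L$.

\begin{lemma}\label{lem:circles}
In any domain, \textup{(W)} and \textup{(C$^\dagger$)} imply \textup{(L)}.
\end{lemma}

\begin{proof}
Given $s$, take $R=s+1+L$, and let $x$ and $\phi$ be as in (L). Put $\delta=e^{-s}d(x)/4$, so that $d\geq4\delta$ on $B(x,s)$. Following geodesics through $x$, choose $y_0,\ldots,y_m\in B(x,s)$ with $m\preceq1$ and $|y_i-y_{i+1}|\leq\delta$, where $y_0$ and $y_m$ are the starting points of the two crossings. For $t\in[\delta,2\delta]$ let $\Sigma_t$ be the union of the Euclidean circles of radius $t$ about the $y_i$. This is a connected subset of $B(x,s+1)$. It meets the drawing of each crossing, and hence a face of $M^\dagger$ corresponding to a vertex of that crossing.

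For almost every $t$ the set $\Sigma_t$ contains no vertex of $M^\dagger$. The faces of $M^\dagger$ that it meets are then connected to one another through sides that it meets. The corresponding edges of $M$ lie in $E(x,R)$ and contain a path between the two crossings, so
\[
1\leq\sum_{e\in E(x,R)}|\nabla\phi(e)|\,\mathbf 1(e^\dagger\cap\Sigma_t\neq\varnothing).
\]
The set of $t$ for which $e^\dagger$ meets $\Sigma_t$ has measure at most $(m+1)|e^\dagger|$. Averaging over $t$ gives
\[
1\preceq\sum_{e\in E(x,R)}|\nabla\phi(e)|\,\ell(e^\dagger)\leq\cE_{E(x,R)}(\phi)^{1/2}\Big(\sum_{e\in E(x,R)}\frac{\ell(e^\dagger)^2}{c(e)}\Big)^{1/2},
\]
and the last factor is bounded by (C$^\dagger$).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
The first claim follows from Lemma~\ref{lem:circles}, since (C) implies (U). For the geometric conductances, $c(e)|e|^2=|e^\dagger|^2/c(e)=2\operatorname{area}(Q_e)$. Under (W), the quadrilaterals contributing to (C) or (C$^\dagger$) at $x$ lie in a ball of bounded radius about $x$, and so have total area $\preceq d(x)^2$.
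\end{proof}

Near its boundary, a regular domain looks like the unit disc. For $0<\eta\leq1/4$, an \textbf{$\eta$-chart} at $x$ is a univalent map $p:D\to\D$ with $p(x)=0$ whose image contains $\{|w|\leq1-\eta\}$.

\begin{lemma}\label{lem:chart}
If $D$ is regular then, for each $\eta$, every $x$ outside a compact subset of $D$ has an $\eta$-chart. Every $\eta$-chart at $x$ satisfies
\[
|p|\leq1-e^{-4s}\ \text{ on }B(x,s),\qquad\{|p|\leq1-2\eta\}\subseteq B(x,4/\eta).
\]
\end{lemma}

\begin{proof}
Let $Y_1,\ldots,Y_m$ be the complementary components, and let $D_i$ be the complement of $Y_i$ in the sphere. Then $D_i$ is conformally a disc, and $D_i\setminus D$ is compact in $D_i$. For any $\rho$, the points that lie within hyperbolic distance $\rho$ of $D_i\setminus D$ in $D_i$ for every $i$ form a compact subset of $\bigcap_i D_i=D$. If $\rho$ is large, then at any other point the Riemann map of some $D_i$ restricts to a chart. The estimates follow by integrating \eqref{eq:koebe} along a geodesic from $x$ and along a radius of $\D$, respectively.
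\end{proof}

\begin{lemma}\label{lem:dual}
In a regular domain, \textup{(W)} and \textup{(U$^\dagger$)} imply \textup{(L)}.
\end{lemma}

\begin{proof}
Fix $s$. By (U$^\dagger$) there is $R'\geq s+1$ such that for each $x$ we can find $\psi:F\to[0,1]$ of bounded energy in $M^\dagger$, equal to $1$ on the faces meeting $B(x,s)$ and to $0$ on the faces not contained in $B(x,R')$. Put $\eta=e^{-4R'}/2$ and $R=4/\eta$, and suppose first that $x$ has an $\eta$-chart $p$.

For $t\in(0,1)$, let $\Pi_t$ be the set of edges forming the boundary of the union of the closed faces with $\psi>t$. The finite plane graph $p(\Pi_t)$ separates the connected set $p(B(x,s))$ from $\infty$, and so contains a cycle surrounding it. This cycle lies in $\{|w|\leq1-2\eta\}$, whereas $|p|>1-2\eta$ off $B(x,R)$. Every $(x,s,R)$-crossing therefore shares a vertex with the cycle. For $\phi$ as in (L) we deduce that $\sum_{e\in\Pi_t}|\nabla\phi(e)|\geq1$. Integrating over $t$ and applying Cauchy--Schwarz,
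\[
1\leq\sum_{e\in E(x,R)}|\nabla\phi(e)|\,|\nabla\psi(e^\dagger)|\preceq\cE_{E(x,R)}(\phi)^{1/2}.
\]

The remaining points $x$ lie in a compact set. Their sets $V(x,s)$ all lie in one finite connected subgraph, whose edges belong to each of their sets $E(x,R)$ once $R$ is increased. The required bound for these points is then immediate.
\end{proof}

\subsection{Necessity}

Throughout this subsection $D$ is regular, and constants may depend on $D$, $M$ and the packing.

\begin{lemma}\label{lem:carleson}
If $H\circ z\in\bD(M)$ for every $H\in\HD(D)$, then $\cE(H\circ z)\preceq\cE(H)$ and
\[
\sup_x\sum_{e\in E(x,1)}c(e)\min\{\ell(e),4\}^2<\infty.
\]
\end{lemma}

\begin{proof}
The first claim follows from the closed graph theorem, after subtracting a constant from $H$. For the second we may use the radius $1/6$ and ignore a compact set of points $x$. Let $p$ be a $1/4$-chart at $x$. If $y\in B(x,1/6)$ then $|p(y)|\leq1/2$. If also $|p(y)-p(y')|\leq1/8$, then integrating \eqref{eq:koebe} along the segment from $p(y)$ to $p(y')$ gives $k(y,y')\leq32|p(y)-p(y')|$. Hence $\min\{\ell(e),4\}\leq32|\nabla(p\circ z)(e)|$ for all $e\in E(x,1/6)$. Now apply the first claim to the real and imaginary parts of $p$, which have energy at most $\pi$.
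\end{proof}

\emph{In the next four lemmas we assume that an isomorphism $\Disc$ of either kind exists.} We begin by extracting what the two kinds have in common.

\begin{lemma}\label{lem:transfer}
There are $K<\infty$ and $\eps_0>0$ with the following properties.
\begin{enumerate}
\item If $H\in\HD(D)$ is bounded and $\phi\approx H\circ z$, then $\cE(H)\leq K\cE(\phi)$.
\item If $H\in\HD(D)$, $0\leq H\leq1$ and $\cE(H)\leq\eps_0$, then there is $\phi\approx H\circ z$ with $\cE(\phi)\leq1$ and $|\phi-H\circ z|\leq1/8$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
In either case $\Disc$ fixes the constants and has a bounded inverse, so $\cE(\Disc[H])$ is comparable to $\cE(H)$. In item 1 we may assume that $\cE(\phi)<\infty$. Then $\phi-\Disc[H]\in\bD_0(M)$ by Lemma~\ref{lem:vanish}, so $\cE(\phi)\geq\cE(\Disc[H])$ as required. For a Royden isomorphism, item 2 holds with $\phi=H\circ z$ by Lemma~\ref{lem:carleson}.

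For an asymptotic isomorphism we take $\phi=\Disc[H]$, and argue as in the Baire category proof of the Vitali--Hahn--Saks theorem. Put $\Lambda H=\Disc[H]-H\circ z$, and let $(V_n)$ be an exhaustion of $V$ by finite sets. The complete metric space $X=\{H\in\HD(D):|H|\leq1\}$ is the union of the closed sets
\[
X_n=\{H\in X:|\Lambda H|\leq1/16\text{ off }V_n\}.
\]
Hence some $X_n$ contains a neighbourhood in $X$ of some $H_0\in X$. Let $\sigma$ denote truncation to $[-1,1]$. For $H\in X$ set
\[
H_1=\big(\sigma(H_0+H)\big)_\HD,\qquad H_2=H_1-H=\big(\sigma(H_0+H)-H\big)_\HD.
\]
Both lie in $X$, since $|\sigma(a+b)-b|\leq1$ when $|a|,|b|\leq1$. Either $H_0$ is constant or $|H_0|<1$ everywhere, so dominated convergence shows that $\sigma(H_0+H)\to H_0$ in $\bD(D)$ as $H\to0$. Thus $H_1,H_2\in X_n$ when $H$ has small norm, and then $|\Lambda H|\leq1/8$ off $V_n$. The same bound holds on the finite set $V_n$ by continuity. To conclude, apply this to $H-H(x_0)$ for a fixed $x_0\in D$, noting that $\Lambda$ annihilates the constants.
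\end{proof}

The next lemma is the heart of the argument. A function that varies slowly with $\log|g|$ has small energy. If we keep its boundary values on one side of a radial segment and set them to zero on the other, the energy becomes large. The network must therefore connect the two sides.

\begin{lemma}\label{lem:test}
There is $\tau\geq1$ such that the following hold for every univalent $g:D\to\C\setminus\{0\}$, with $\lambda=\log|g|$.
\begin{enumerate}
\item Let $\beta:\R\to[0,1]$ be $(1/\tau)$-Lipschitz and constant on each of $(-\infty,-\tau]$ and $[\tau,\infty)$, and let $\Phi=\beta\circ\lambda$. There is $\phi\approx\Phi\circ z$ with $\cE(\phi)\leq1$ and $|\phi-\Phi\circ z|\leq1/4$ everywhere.
\item Suppose that $g(D)$ contains the segment $I=[e^{-\tau},e^\tau]$, and that $\vartheta$ is a continuous branch of $\arg g$ on $\{|g|<2e^\tau\}$ vanishing on $g^{-1}(I)$. Let $U=\{v:|\lambda(z(v))|<\tau\}$, and let $E(U)$ be the set of edges with both endpoints in $U$. If $\psi:U\to[0,1]$ agrees with $\mathbf 1(\vartheta\circ z>0)$ off a finite set, then $\cE_{E(U)}(\psi)\geq1$.
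\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:koebe}, the function $d\,|g'/g|$ is at most $4$, and it tends to zero at infinity within $\{|\lambda|\leq\tau\}$. By a change of variables, the integral of $|g'/g|^2$ over this set is at most $4\pi\tau$. Hence $\cE(\Phi)\leq4\pi/\tau$, while $\osc_{B(x,1)}\Phi$ is at most $8/\tau$ and tends to zero at infinity. By Lemma~\ref{lem:vanish}, $H=\Phi_\HD$ satisfies $H\approx\Phi$ and $|H-\Phi|\leq8/\tau+C\sqrt{4\pi/\tau}$. Item 1 now follows from Lemma~\ref{lem:transfer} for all sufficiently large $\tau$, independently of $g$. We also require that $\tau\geq128\pi K$.

For item 2, apply item 1 with $\beta(t)=(1-|t|/\tau)^+$. Choose $\delta\in(0,1)$ so that $g(D)$ contains $\{e^{a+ib}:|a|\leq\tau,\ |b|\leq\delta\}$. Then $Q=\{|\lambda|\leq\tau,\ |\vartheta|\leq\delta\}$ is a compact subset of $D$. Define
\[
\Phi'=\min\big\{(\Phi-\tfrac12)^+,\ \vartheta^+/\delta\big\},\qquad
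\phi'=\min\big\{(\phi-\tfrac12)^+,\ \psi\big\}
\]
on $\{|\lambda|<\tau\}$ and $U$ respectively, and extend both by zero. Since $(\phi-\frac12)^+$ vanishes off $U$, considering each edge separately gives
\[
\cE(\phi')\leq\cE(\phi)+\cE_{E(U)}(\psi)\leq1+\cE_{E(U)}(\psi).
\]
Off $Q$ we have $\Phi'=(\Phi-\frac12)^+\mathbf 1(\vartheta>0)$, and so $\phi'\approx\Phi'\circ z$. The function $\Phi'$ is locally Lipschitz, with $|\nabla\Phi'|\leq\delta^{-1}|g'/g|\,\mathbf 1(|\lambda|\leq\tau)$. Lemma~\ref{lem:vanish} therefore shows that $H'=(\Phi')_\HD$ satisfies $H'\approx\Phi'$. By Lemma~\ref{lem:transfer}, $\cE(H')\leq K\cE(\phi')$.

It remains to bound $\cE(H')$ from below. Let $|a|\leq\tau/4$. Since the branch $\vartheta$ exists, $g(D)$ does not contain the circle $|w|=e^a$. The component of $e^a$ in its intersection with $g(D)$ is thus an open arc $\{e^{a+ib}:b_-<b<b_+\}$, on which $\vartheta\circ g^{-1}=b$. Because $H'\approx\Phi'$, the function $H'\circ g^{-1}$ tends to $0$ at one end of this arc and to a limit of at least $1/4$ at the other. By conformal invariance and Cauchy--Schwarz,
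\[
\cE(H')\geq\int_{-\tau/4}^{\tau/4}\int_{b_-}^{b_+}\big|\partial_b H'(g^{-1}(e^{a+ib}))\big|^2\,\mathrm db\,\mathrm da
\geq\frac\tau2\cdot\frac{1}{32\pi}\geq2K.
\]
Hence $\cE(\phi')\geq2$, which proves the claim.
\end{proof}

We will need two facts from elementary geometry.
\begin{itemize}
\item[(G1)] If three discs with disjoint interiors meet a closed disc of radius $\rho$, then one of them has radius less than $9\rho$.
\item[(G2)] If $y$ lies on the edge $uu'$, then $P(u)$ and $P(u')$ touch within distance $d(y)$ of $y$.
\end{itemize}
If (G1) failed, we could shrink the discs to radius $9\rho$ and obtain three centres in a disc of radius $10\rho$ at mutual distance at least $18\rho>10\sqrt3\rho$, which is impossible. For (G2), the disc centred at $y$ whose boundary passes through the point of tangency lies in $P(u)$ or $P(u')$, and hence in $D$.

\begin{lemma}\label{lem:W}
Condition \textup{(W)} holds.
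\end{lemma}

\begin{proof}
It suffices to bound $r/\dist(\Delta,\partial D)$ over all discs $\Delta$ of either packing, where $r$ is the radius of $\Delta$. Fix $m\geq20$.

There is a constant $C_m$ such that each $\Delta$ admits a point $q\in\partial D$ with
\[
\eps:=\dist(q,\Delta)\leq C_m\dist(\Delta,\partial D)
\]
whose complementary component is not contained in $\{\zeta:|\zeta-q|<2me^{2\tau}\eps\}$. Indeed, if $\dist(\Delta,\partial D)$ is below a suitable threshold then a nearest boundary point will do, by regularity. Otherwise take a nearest point of the component containing $\infty$, whose distance from $\Delta$ exceeds $\dist(\Delta,\partial D)$ by at most a constant.

Choose a coordinate $\zeta$, by a similarity, in which $q=0$, $\eps=1$, and $\Delta$ has the interval $[1,2r+1]$ as a diameter. Suppose that $r>me^{2\tau}$. Closed curves in $D\cap\{|\zeta|<2me^{2\tau}\}$ do not wind around $0$, by the choice of $q$. So Lemma~\ref{lem:test}(2) applies to $g(\zeta)=\zeta/(me^\tau)$ and $\psi=\mathbf 1(\vartheta\circ z>0)$. It yields an edge $uu'$ with
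\[
m<|z(u)|,|z(u')|<me^{2\tau},\qquad\vartheta(z(u))>0\geq\vartheta(z(u')).
\]
Some point $y$ of this edge has $\vartheta(y)=0$, and so lies in the real interval $(0,me^{2\tau})$. Neither $P(u)$ nor $P(u')$ is $\Delta$, whose centre is $r+1$. The edge therefore misses the interior of $\Delta$, which forces $y\leq1$. By (G2), both $P(u)$ and $P(u')$ meet $\{|\zeta|\leq2\}$, and so both have radius greater than $m-2$.

If $\Delta$ belongs to $P$, take $m=20$. The discs $\Delta$, $P(u)$ and $P(u')$ then contradict (G1) with $\rho=2$. Thus $r(v)\leq L_1\dist(P(v),\partial D)$ for all $v$, where $L_1=20e^{2\tau}C_{20}$. If $\Delta$ belongs to $P^\dagger$, take $m=2L_1+2$. Then $P(u)$ has radius greater than $2L_1$ and lies within distance $2$ of $\partial D$, contradicting the bound just proved. So $r\leq me^{2\tau}C_m\dist(\Delta,\partial D)$ in this case too.
\end{proof}

\begin{lemma}\label{lem:U}
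Conditions \textup{(U)} and \textup{(U$^\dagger$)} hold.
\end{lemma}

\begin{proof}
Let $L$ bound the $k$-diameters of the faces of $M$ and $M^\dagger$, and set
\[
b=\tfrac14e^{-2\tau-8L},\qquad\eta=b/8,\qquad R=4/\eta .
\]
Fix a finite set $\Xi\subset\partial\D$ that comes within distance $b/4$ of every point of $\partial\D$. It suffices to verify both conditions with inner radius $1/6$, and for $x$ outside a compact set. We may thus take an $\eta$-chart $p$ at $x$. Then $|p|\leq1/2$ on $B(x,1/6)$, and $|p|>1-b/4$ off $B(x,R)$. Every $w\in\D$ with $|w|\geq1-b/4$ is within $b/2$ of $\Xi$. For $\xi\in\Xi$ put
\[
g_\xi=4e^{\tau+4L}(1-\bar\xi p),\qquad\lambda_\xi=\log|g_\xi|,\qquad A_\xi=\{w:b\leq|w-\xi|\leq1/4\},
\]
so that $p\in A_\xi$ exactly when $|\lambda_\xi|\leq\tau+4L$.

\emph{Proof of \textup{(U)}.} Apply Lemma~\ref{lem:test}(1) to $g_\xi$, with $\beta=1$ on $(-\infty,-\tau]$ and $\beta=0$ on $[0,\infty)$. We obtain $\phi_\xi$ of energy at most $1$ that is at least $3/4$ where $|p\circ z-\xi|\leq b$, and at most $1/4$ on $V(x,1/6)$. The function $\max_\xi\phi_\xi$ is at least $3/4$ off $V(x,R)$, so the effective conductance is at most $4|\Xi|$.

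\emph{Proof of \textup{(U$^\dagger$)}.} We may assume that $F(x,1/6)\neq\varnothing$. Let $\rho(e)$ be the absolute value on $e^\dagger$ of the unit current flow in $M^\dagger$ from $F(x,1/6)$ to $F\setminus F(x,R)$. We must bound the effective resistance $\mathscr R=\sum_ec(e)\rho(e)^2$ from below.

Fix $\xi\in\Xi$. Lemma~\ref{lem:test}(2) applies to $g_\xi$, with $\vartheta$ the principal argument. With $U$ as in that lemma, let
\[
U^\pm=\{v\in U:|p(z(v))|>1-b/4,\ \pm\vartheta(z(v))>0\}.
\]
These sets cover all but finitely many vertices of $U$, since a vertex of $U$ with $\vartheta=0$ has $|p|\leq1-b$. There is a path $\gamma_\xi$ within $U$ from $U^-$ to $U^+$ of $\rho$-length less than $2\sqrt{\mathscr R}$. For otherwise, with distances measured within $U$, the function
\[
\psi=\min\big\{1,\ \dist_\rho(U^-,\cdot)/(2\sqrt{\mathscr R})\big\}
\]
would equal $0$ on $U^-$ and $1$ on $U^+$ and have $\cE_{E(U)}(\psi)\leq1/4$, contrary to the lemma. As $\lambda_\xi$ is $4$-Lipschitz for $k$, the curve $p(\gamma_\xi)$ lies in $A_\xi$.

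We claim that every path in $M^\dagger$ from $F(x,1/6)$ to $F\setminus F(x,R)$ meets some $\gamma_\xi$. Let $\alpha$ be its image under $p$, stopped on first reaching $|w|=1-b/4$, and choose $\xi\in\Xi$ within $b/2$ of the endpoint. Extend $\alpha$ by straight segments from $-\xi$ to its start and from its end to $\xi$. These segments miss $A_\xi$. Extend both ends of $p(\gamma_\xi)$ to $\partial\D$ along circles centred at $\xi$, moving away from the diameter through $\xi$. These arcs lie in $A_\xi\cap\{|w|>1-b/4\}$, and so miss the extension of $\alpha$. The two extended curves lie in $\overline\D$ and have interlacing endpoints, so they intersect. The intersection must belong to $\alpha\cap p(\gamma_\xi)$, which proves the claim.

The edges dual to those of $\bigcup_\xi\gamma_\xi$ therefore form a cutset for the unit flow. Hence $1\leq2|\Xi|\sqrt{\mathscr R}$, and the effective conductance in $M^\dagger$ is at most $4|\Xi|^2$.
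\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency and the final assertion follow from Lemma~\ref{lem:dual} and Theorem~\ref{thm:general}, since $D$ is uniformly transient and (C) implies (U). Conversely, an isomorphism of either kind gives (W), (U) and (U$^\dagger$) by Lemmas~\ref{lem:W} and~\ref{lem:U}. If it is a Royden isomorphism then $H\circ z\in\bD(M)$ for every $H\in\HD(D)$. Since (W) bounds $\ell(e)$, Lemma~\ref{lem:carleson} then gives (C).
\end{proof}

\subsection{Triangulations}

For a triangulation, (W) need only be checked on $P$. Indeed, suppose that the discs of $P$ have bounded $k$-diameter. The boundary of each triangle is covered by three mutually tangent discs, so by \eqref{eq:qh} the function $d$ is at least a constant multiple of the largest of their radii on that boundary. The distance from the triangle to $\partial D$ is attained on its boundary. Hence the triangle, and with it its inscribed disc, has bounded $k$-diameter.

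\begin{proof}[Proof of Corollary~\ref{cor:weights}]
Item 3 is equivalent to (W), by the preceding paragraph. It follows from item 1 by Theorem~\ref{thm:main}, and it implies item 2 by Corollary~\ref{cor:general} and Theorem~\ref{thm:general}(3). Item 2 trivially implies item 1.
\end{proof}

Recall the Ring Lemma \cite{RS}: in a packing of a triangulation, $r(u)/r(v)$ is bounded below in terms of $\deg(v)$ for every neighbour $u$ of $v$.

\begin{lemma}\label{lem:ring}
If a packing of a triangulation fails \textup{(W)}, then for all $j$ and $R$ there is a vertex $v$ with $r(v)\geq d(z(v))/2$ that has at least $j$ neighbours outside $V(z(v),R)$.
\end{lemma}

\begin{proof}
There is a sequence of vertices $v$ along which $\eps=\dist(P(v),\partial D)/r(v)\to0$. Rescale so that $r(v)=1$, and take $q\in\partial D$ at distance $\eps$ from $P(v)$. The shortest segment from $P(v)$ to $q$ leaves the union of the triangles at $v$, and so meets an edge joining two neighbours of $v$. By (G2), their discs come within $2\eps$ of $q$. By (G1), one of them has radius less than $18\eps$, and hence lies entirely within $38\eps$ of $q$. In particular $\deg(v)\to\infty$, by the Ring Lemma.

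Suppose that the discs of $i\leq\deg(v)-2$ consecutive neighbours of $v$ lie within $\rho$ of $q$, where $\eps\leq\rho\leq1/9$. Apply (G1) to $P(v)$ and the discs of the two neighbours flanking this run. One of the latter has radius less than $9\rho$, so the discs of $i+1$ consecutive neighbours lie within $19\rho$ of $q$. By induction, once $\eps$ is small, $v$ has $j$ neighbours $u$ with $d(z(u))\leq2\cdot19^j\eps$. For these neighbours, $k(z(u),z(v))\to\infty$ by \eqref{eq:qh}. Finally, $d(z(v))=1+\eps\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
With unit conductances, Lemma~\ref{lem:ring} shows that each of (U) and \eqref{eq:average} implies (W). In turn, (W) implies (C$^\dagger$). Indeed, $|e^\dagger|^2$ is at most twice the sum of the squared radii of its two dual discs, each face has three edges, and the dual discs within a bounded $k$-distance of $x$ have total area $\preceq d(x)^2$. Since (C$^\dagger$) implies (U$^\dagger$), item 1 follows from Theorem~\ref{thm:main}.

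Suppose that \eqref{eq:average} holds. Then (W) and the bound $|e|^2\leq2r(u)^2+2r(v)^2$ for $e=uv$ give (C), so Corollary~\ref{cor:general} provides a Royden isomorphism. If a Royden isomorphism exists, then $H\circ z$ has finite energy for every $H\in\HD(\D)$. This last property implies \eqref{eq:average} by Lemma~\ref{lem:carleson}, because $r(v)\leq d(z(v))$ and \eqref{eq:qh} gives $\ell(e)\geq r(v)/(2d(z(v)))$ for every edge $e$ at $v$.
\end{proof}

These proofs show that Theorem~\ref{thm:disc} and Corollary~\ref{cor:weights} hold in every regular domain, with $k$-diameters in place of hyperbolic radii. They also show that \eqref{eq:average} suffices for a Royden isomorphism in every transient domain.

\end{document}
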